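\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{definition}{\bf Definition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem*{proposition}{\bf Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{\bf Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Dbar}{\overline{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Rough Quadratic Siegel Disks via the Maximum Principle.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buff and Ch\'eritat \cite{BC1} constructed quadratic Siegel disks
bounded by Jordan curves that avoid the critical point and are not
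quasicircles. Their proof goes through rotation numbers of bounded type
and a theorem of Herman.

In the first part, we prove their theorem without either. The maximum
principle, applied to attracting multipliers, supplies the
perturbations, and Baire's theorem replaces the induction.

In the second part, we observe that the same proof gives their theorem
on boundaries of prescribed regularity.
\end{abstract}

\maketitle

Notations: $\D$ is the unit disk, $\U$ the unit circle and $\HH$ the
open upper half-plane. For $\theta\in\HH\cup\R$, put
\[\lambda_\theta=e^{2\pi i\theta},\qquad
P_\theta(z)=\lambda_\theta z+z^2,\qquad c_\theta=-\lambda_\theta/2,\]
so that $c_\theta$ is the critical point. A \emph{linearizing map} on
$s\D$ is a univalent map $\phi(w)=w+b_2w^2+\cdots$ such that
$\phi(\lambda_\theta w)=P_\theta(\phi(w))$. For $\theta\in\Q$ there is
none, since no iterate of $P_\theta$ is the identity. For other $\theta$
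the equation determines the coefficients, and they are holomorphic in
$\theta\in\HH$. We write $\phi_\theta:r(\theta)\D\to\C$ for the
linearizing map with the largest domain, and $r(\theta)=0$ if there is
none. For real $\theta$, the image of $\phi_\theta$ is the Siegel disk
$\Delta(\theta)$.

Reminder: points with $|z|>2$ escape to infinity, so $|\phi_\theta|\leq2$
and $r(\theta)\leq 2$. Differentiating the equation shows that
$\phi_\theta$ omits the value $c_\theta$. By the theorems of Bruno and
Yoccoz \cite{Y}, a real $\theta$ is a Bruno number if and only if
$r(\theta)>0$. This last fact serves only to call the parameter we
obtain a Bruno number. There is no other arithmetic in the paper.

\medskip

The proof in \cite{BC1} (see also \cite{BC2}) rests on two results. The
first says that for $0<s<r(\theta)$ there are bounded type numbers
$\theta_n\to\theta$ with $r(\theta_n)\to s$; it relies on renormalization
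estimates \cite{A,ABC1}. The second is Herman's theorem \cite{H} that a
Siegel disk of bounded type is never relatively compact in a simply
connected domain where the map is univalent; it relies on the
linearization of analytic circle diffeomorphisms. Geyer \cite{G} gave a
short proof of the first result with the words ``bounded type'' removed,
which is enough to produce smooth boundaries. Rough boundaries also
need a source of oscillation. The latest treatment we know of
\cite[\S1.7]{ABC2} still takes it from Herman's theorem, or from that of
Graczyk and \'Swi\k{a}tek \cite{GS}.

Here a single inequality, lemma~\ref{lem_max}, does the work of both
results. It exploits the elementary fact that for an \emph{attracting}
fixed point the linearization domain always reaches the critical point.

\medskip

We begin with three known lemmas, and include their proofs.

\begin{lemma}\label{lem_usc}
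Suppose that $\theta_n\to\theta$ in $\HH\cup\R$, that
$s_n\leq r(\theta_n)$ and that $s_n\to s>0$. Then $s\leq r(\theta)$, and
$\phi_{\theta_n}\to\phi_\theta$ locally uniformly on $s\D$. In
particular, $r$ is upper semicontinuous.
\end{lemma}

\begin{proof}
The maps $\phi_{\theta_n}$ are uniformly bounded. By Hurwitz's theorem,
any limit of a subsequence is a linearizing map for $P_\theta$ on $s\D$,
and there is at most one such map.
\end{proof}

For $\theta\in\HH$, Koenigs' theorem \cite[\S8]{M} says that
$\kappa_\theta=\lim\lambda_\theta^{-n}P_\theta^{\circ n}$ exists on the
basin of attraction of $0$ and is holomorphic in $(\theta,z)$. It
satisfies $\kappa_\theta'(0)=1$ and
$\kappa_\theta\circ P_\theta=\lambda_\theta\kappa_\theta$. Hence
$r(\theta)>0$ and $\kappa_\theta\circ\phi_\theta=\mathrm{id}$.

\begin{lemma}[Fatou, Yoccoz]\label{lem_U}
There is a holomorphic function $U:\HH\to\C$ such that
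\[|U(\theta)|=r(\theta)\qquad\text{and}\qquad
\lim_{t\uparrow1}\phi_\theta(tU(\theta))=c_\theta.\]
For each $t\in(0,1)$, the function
$\theta\mapsto\phi_\theta(tU(\theta))$ is holomorphic on $\HH$.
\end{lemma}

\begin{proof}
The functional equation can be written
\[(\phi_\theta(w)-c_\theta)^2
=\phi_\theta(\lambda_\theta w)-P_\theta(c_\theta).\]
The right side is holomorphic near $r(\theta)\Dbar$ and has no zero in
$r(\theta)\D$. If it had no zero on $r(\theta)\U$, a square root would
extend $\phi_\theta$ to a larger disk. The extension would be univalent,
because its composition with $P_\theta$ is, contradicting maximality. So
there is a zero $U(\theta)\in r(\theta)\U$, and the stated limit follows.
Since $P_\theta(c_\theta)=\phi_\theta(\lambda_\theta U(\theta))$, the
point $c_\theta$ lies in the basin, and
$U(\theta)=\kappa_\theta(c_\theta)$ is holomorphic. Finally
$\phi_\theta(tU(\theta))=\sum b_n(\theta)U(\theta)^nt^n$, and the $n$th
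term is bounded by $2t^n$ by Cauchy's inequality.
\end{proof}

\begin{lemma}[Yoccoz]\label{lem_radial}
For real $\theta$, $r(\theta+iy)\to r(\theta)$ as $y\downarrow0$.
\end{lemma}

\begin{proof}
By lemma~\ref{lem_usc}, only the lower bound needs proof. Let
$0<s'<s<r(\theta)$, and write $\phi=\phi_\theta$,
$\lambda=\lambda_\theta$ and
$g_y=\phi^{-1}\circ P_{\theta+iy}\circ\phi$. Uniformly on compact subsets
of $r(\theta)\D$, Taylor's formula gives
\[g_y(w)=\lambda w\big(1-2\pi y\,a(w)+O(y^2)\big),\qquad
a(w)=\frac{\phi(w)}{w\,\phi'(\lambda w)}.\]
As $\theta$ is irrational, the power series of $a$ shows that
$\frac1N\sum_{k=0}^{N-1}a(\lambda^kw)$ tends to $a(0)=1$ uniformly on
$s\Dbar$. Fix $N$ for which its real part is at least $1/2$ there. We
have
\[g_y^{\circ N}(w)=\lambda^Nw\Big(1-2\pi y\sum_{k=0}^{N-1}a(\lambda^kw)
+O(y^2)\Big).\]
So for small $y>0$ the map $g_y^{\circ N}$ satisfies
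$|g_y^{\circ N}(w)|\leq(1-y)|w|$ on $s\D$. It is also univalent there,
being $C^1$-close to a rotation. Therefore
\[h_y=\kappa_{\theta+iy}\circ\phi
=\lim_{n\to\infty}\lambda_{\theta+iy}^{-nN}\,\phi\circ g_y^{\circ nN}\]
is defined and univalent on $s\D$, with $h_y(0)=0$ and $h_y'(0)=1$. Such
maps form a normal family. Since $h_y\circ g_y=\lambda_{\theta+iy}h_y$,
any limit as $y\to0$ commutes with $w\mapsto\lambda w$, hence is the
identity. Thus $h_y(s\D)\supset s'\D$ for small $y$. Then
$\phi\circ h_y^{-1}$ is a branch of $\kappa_{\theta+iy}^{-1}$ on $s'\D$
fixing $0$. It is a linearizing map, so $r(\theta+iy)\geq s'$.
\end{proof}

\begin{remark}
The function $U$ and the averaging argument come from \cite{Y}. See
\cite{BP} for more on the size of linearization domains without
arithmetic.
\end{remark}

\part{Rough boundaries}

\begin{definition}
A Jordan curve is a \emph{quasicircle} if there is a constant $C$ such
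that any two of its points $x,y$ are joined by a subarc of diameter at
most $C|x-y|$.
\end{definition}

We need one classical property of quasicircles \cite[Chapter~5]{P}: a
conformal map from $\D$ onto the inside of a quasicircle is H\"older
continuous on $\Dbar$.

\medskip

The next lemma carries the critical point from $\HH$ to the real axis.

\begin{lemma}[maximum principle]\label{lem_max}
Let $\gamma\in\R$ satisfy $0<r(\gamma)<\rho$. Let $G$ be holomorphic on
$\rho\D\times\C$, with $G(0,z)=0$ for all $z$. For real $\beta$ near
$\gamma$, put
\[M(\beta)=\sup_{|w|<r(\beta)}|G(w,\phi_\beta(w))|,\]
with $M(\beta)=0$ if $r(\beta)=0$. Then
\[\min_{|w|=r(\gamma)}|G(w,c_\gamma)|^2\ \leq\
\limsup_{\beta\uparrow\gamma}M(\beta)\,\cdot\,
\limsup_{\beta\downarrow\gamma}M(\beta).\]
\end{lemma}

\begin{proof}
Fix $\rho'\in(r(\gamma),\rho)$ and a bound $C>0$ for $|G|$ on
$\rho'\Dbar\times2\Dbar$. Let $a$ and $b$ be real numbers strictly greater
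than the first and the second upper limit respectively. Take a half-disk
$V\subset\HH$ centered at $\gamma$, so small that $r<\rho'$ on
$\overline V$, that $M<a$ on its left radius and that $M<b$ on its right
radius ($\gamma$ excluded). Let $u$ be the bounded harmonic function on
$V$ with boundary values $\log a$ and $\log b$ on these radii, and
$\log C$ on the half-circle.

Fix $t\in(0,1)$. By lemma~\ref{lem_U}, the function
\[g_t(\theta)=G\big(tU(\theta),\phi_\theta(tU(\theta))\big)\]
is holomorphic on $V$, and $|g_t|\leq C$. We claim that
$\limsup_{\theta\to\beta}|g_t(\theta)|\leq M(\beta)$ at each real
$\beta\in\partial V$. Indeed, let $\theta_n\to\beta$, and assume after
extraction that $U(\theta_n)\to v$. If $v=0$, then $g_t(\theta_n)\to0$.
If not, lemma~\ref{lem_usc} gives $|v|\leq r(\beta)$ and, because $t<1$,
$g_t(\theta_n)\to G(tv,\phi_\beta(tv))$. This proves the claim.

The subharmonic function $\log|g_t|-u$ is thus bounded above, with upper
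limit at most $0$ at all but three points of $\partial V$. By the
maximum principle, $|g_t|\leq e^u$ on $V$. Letting $t\uparrow1$, we get
\[|G(U(\theta),c_\theta)|\leq e^{u(\theta)}\qquad(\theta\in V).\]
Now take $\theta=\gamma+iy$ with $y\downarrow0$. The harmonic measure of
each radius tends to $1/2$, so $e^{u(\theta)}\to\sqrt{ab}$. By
lemma~\ref{lem_radial}, $|U(\theta)|\to r(\gamma)$. Hence
$|G(w,c_\gamma)|^2\leq ab$ for some $w\in r(\gamma)\U$. It remains to let
$a$ and $b$ decrease to the two upper limits.
\end{proof}

\begin{remark}
The case $G(w,z)=w$ is Geyer's argument \cite{G}, and the deduction of
the next lemma from it follows Avila \cite{A} and Geyer. The idea of
using $U$ to locate the critical point is due to Carleson and Jones. They
proved with it that $c_\theta\in\partial\Delta(\theta)$ for almost every
$\theta$ (see the introduction of \cite{G}). What we add is the local
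inequality for a general $G$, and the choice of $G$ in
lemma~\ref{lem_pert}.
\end{remark}

\begin{lemma}[Avila, Buff, Ch\'eritat]\label{lem_ivt}
If $\alpha\in\R$ and $0<s<r(\alpha)$, there are real numbers $\gamma$
arbitrarily close to $\alpha$ with $r(\gamma)=s$.
\end{lemma}

\begin{proof}
Take a rational $q<\alpha$ close to $\alpha$. By upper semicontinuity,
there is a least $\gamma\in[q,\alpha]$ with $r(\gamma)\geq s$, and
$\gamma>q$ since $r(q)=0$. Apply lemma~\ref{lem_max} to $G(w,z)=w$, for
which $M=r$. It gives $r(\gamma)^2\leq s\,r(\gamma)$, so $r(\gamma)=s$.
\end{proof}

A second choice of $G$ produces the oscillation.

\begin{lemma}[perturbation]\label{lem_pert}
Let $\alpha\in\R$ and $0<s<r(\alpha)$, and put
$\delta=\frac12\dist(c_\alpha,\phi_\alpha(s\U))>0$. For every small
$\eta>0$, there are $\beta\in\R$ and $w\in r(\beta)\D$ such that
\[|\beta-\alpha|<\eta,\qquad s-\eta<|w|<s+\eta,\qquad
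|\phi_\beta(w)-\phi_\alpha(w)|>\delta.\]
\end{lemma}

\begin{proof}
Let $\eta<\min(s,r(\alpha)-s)$ and suppose that there is no such pair.
By lemma~\ref{lem_ivt}, choose $\gamma$ with $r(\gamma)=s$,
$|\gamma-\alpha|<\eta$ and $|c_\gamma-c_\alpha|<\delta$. Choose $N\geq1$
with $4(1-\eta/s)^N\leq\delta$, and define on $r(\alpha)\D\times\C$
\[G(w,z)=(w/s)^N\big(z-\phi_\alpha(w)\big).\]
For real $\beta$ near $\gamma$, we have $|\beta-\alpha|<\eta$ and
$r(\beta)<s+\eta$. Let $|w|<r(\beta)$. If $|w|\leq s-\eta$, then
$|G(w,\phi_\beta(w))|\leq\delta$ by the choice of $N$. Otherwise
$|G(w,\phi_\beta(w))|\leq\delta\,(r(\beta)/s)^N$ by our supposition. As
$\limsup_{\beta\to\gamma}r(\beta)\leq s$, we get
$\limsup_{\beta\to\gamma}M(\beta)\leq\delta$. Lemma~\ref{lem_max} now
gives $\dist(c_\gamma,\phi_\alpha(s\U))\leq\delta$. Hence
$\dist(c_\alpha,\phi_\alpha(s\U))<2\delta$, which contradicts the
definition of $\delta$.
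\end{proof}

The rest is point-set topology. Let $C^0$ be the space of continuous
functions on $\Dbar$ that are holomorphic in $\D$, with the supremum
norm. Let $\OO_\rho$ be the space of holomorphic functions on $\rho\D$,
with the topology of locally uniform convergence. In the spirit of
\cite{A}, fix a complete metric space of functions $(F,d)$ such that
\begin{equation}\tag{$*$}\label{eq_F}
\OO_\rho\subset F\subset C^0\quad
\text{with continuous inclusions, for every }\rho>1.
\end{equation}
In this part only $F=C^0$ is needed, but the general case is no longer.

For $\alpha\in\R$ and $0<s\leq r(\alpha)$, write
$f_{\alpha,s}(z)=\phi_\alpha(sz)$. By \eqref{eq_F}, the map
$s\mapsto f_{\alpha,s}$ is continuous from $(0,r(\alpha))$ to $F$. Let
\[A=\big\{(\alpha,s,f_{\alpha,s})\ :\ \alpha\in\R,\ 0<s<r(\alpha)\big\},\]
and let $X$ be the closure of $A$ in $\R\times(0,\infty)\times F$. The
space $X$ is completely metrizable. By lemma~\ref{lem_usc}, each point
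$(\alpha,s,f)$ of $X$ satisfies $s\leq r(\alpha)$ and $f=f_{\alpha,s}$
on $\D$.

\begin{lemma}\label{lem_meager}
If $K\subset F$ is compact, the closed set
$\{(\alpha,s,f)\in X : f\in K\}$ has empty interior in $X$.
\end{lemma}

\begin{proof}
It is enough to approximate each $(\alpha,s,f)\in A$ by points of $A$
whose last coordinate is not in $K$. Lemma~\ref{lem_pert} provides
$\alpha_n\to\alpha$ and points $w_n$ whose moduli $s_n<r(\alpha_n)$ tend
to $s$. Evaluating at $w_n/s_n$, we see that
$\liminf\|f_{\alpha_n,s_n}-f\|_\infty\geq\delta$. Since $F\subset C^0$ is
continuous, we may fix an arbitrarily small $\eta>0$ such that
\[d(f_{\alpha_n,s_n},f)>\eta\quad\text{for large }n.\]
On the other hand, $d(f_{\alpha,\sigma},f)<\eta$ for every $\sigma<s$
close enough to $s$. For each such $\sigma$, lemma~\ref{lem_usc} and
\eqref{eq_F} show that $f_{\alpha_n,\sigma}\to f_{\alpha,\sigma}$ in $F$,
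so that
\[d(f_{\alpha_n,\sigma},f)<\eta\quad\text{for large }n.\]
For large $n$, there is therefore a greatest $\sigma_n<s_n$ such that
$g_n=f_{\alpha_n,\sigma_n}$ satisfies $d(g_n,f)=\eta$, and
$\sigma_n\to s$.

By lemma~\ref{lem_usc}, $g_n\to f$ locally uniformly on $\D$. A
subsequence of $(g_n)$ converging in $F$ would thus converge to $f$,
which is impossible as $d(g_n,f)=\eta$. So $g_n\notin K$ for large $n$.
Since $\eta$ is arbitrarily small, the points
$(\alpha_n,\sigma_n,g_n)\in A$ give the required approximation.
\end{proof}

\begin{remark}
Adjusting the radius until a threshold is met is a device of \cite{BC1},
where the threshold is the exit from a compact set. Using a distance
instead makes the approximation automatic. The sets $B_n$ below are also
taken from \cite{BC1}.
\end{remark}

We come to the main theorem of \cite{BC1}.

\begin{theorem}[Buff, Ch\'eritat]\label{thm_main}
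Let $\theta$ be a Bruno number, let $0\leq r_0<r(\theta)$ and let
$\epsilon>0$. One can find a Bruno number $\theta'$ with the following
properties:
\begin{enumerate}
\item $|\theta'-\theta|<\epsilon$;
\item $r_0<r(\theta')<\min(r_0+\epsilon,r(\theta))$;
\item $\phi_{\theta'}$ extends to a continuous map $\psi$ on
$r(\theta')\Dbar$;
\item $\|\psi-\phi_\theta\|_\infty<\epsilon$ on $r(\theta')\U$;
\item $\partial\Delta(\theta')=\psi(r(\theta')\U)$ is a Jordan curve;
\item $c_{\theta'}\notin\partial\Delta(\theta')$;
\item $\partial\Delta(\theta')$ is not a quasicircle.
\end{enumerate}
\end{theorem}

It follows from a statement that we will use twice more.

\begin{proposition}
Let $F$ satisfy \eqref{eq_F} and let $K_1,K_2,\dots$ be compact subsets
of $F$. Under the hypotheses of theorem~\ref{thm_main}, there is a Bruno
number $\theta'$ satisfying {\rm(1)--(6)} for which
$f(z)=\psi(r(\theta')z)$ lies in $F\setminus\bigcup K_n$.
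\end{proposition}

\begin{proof}
Let $B_n$ be the set of functions in $\OO_{1+1/n}$ bounded by $n$. It is
compact in $F$, by Montel's theorem and \eqref{eq_F}. Every function
holomorphic near $\Dbar$ lies in some $B_n$. Let $W$ be the set of
$(\alpha,s,f)\in X$ such that
\[|\alpha-\theta|<\epsilon,\qquad r_0<s<\min(r_0+\epsilon,r(\theta)),\qquad
\|f-f_{\theta,s}\|_\infty<\epsilon,\qquad c_\alpha\notin f(\Dbar).\]
This set is open, and it contains $(\theta,s,f_{\theta,s})$ for any $s$
in the indicated range. By lemma~\ref{lem_meager} and Baire's theorem,
it contains a point $(\theta',s,f)$ with $f\notin\bigcup(K_n\cup B_n)$.

We have $r(\theta')\geq s>0$, so $\theta'$ is irrational, and indeed a
Bruno number. Since $f$ lies in no $B_n$, we have $r(\theta')=s$. Put
$\psi(w)=f(w/s)$. Then $\partial\Delta(\theta')=f(\U)$, and (1)--(4) and
(6) follow from the definition of $W$.

For (5), we check that $f$ is injective on $\U$ by the standard argument
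\cite[Lemma~18.7]{M}. Suppose $f(\zeta)=f(\mu\zeta)$ with
$\zeta,\mu\in\U$. Applying the iterates of $P_{\theta'}$, we get
$f(z)=f(\mu z)$ at all the points $z=\lambda_{\theta'}^k\zeta$, which are
dense in $\U$. This identity then holds on $\Dbar$, and $\mu=1$ because
$f'(0)\neq0$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_main}]
Apply the proposition to $F=C^0$ and
\[K_n=\big\{f\in C^0\ :\ f(0)=0,\ |f(x)-f(y)|\leq n|x-y|^{1/n}
\text{ for }x,y\in\Dbar\big\}.\]
These sets are compact by Ascoli's theorem. The resulting conformal map
$f:\D\to\Delta(\theta')$ is not H\"older continuous, which gives (7).
\end{proof}

\medskip
\noindent\textsl{\large Other moduli of continuity}
\medskip

Let $h:(0,\infty)\to(0,\infty)$ be nondecreasing, with limit $0$ at $0$.
A map $\psi$ is \emph{$h$-regular} on a set if
$|\psi(x)-\psi(y)|/h(|x-y|)$ is bounded over the pairs of distinct points
of that set.

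\begin{theorem}[Buff, Ch\'eritat]\label{thm_h}
For any such $h$, theorem~\ref{thm_main} remains true when {\rm(7)} is
replaced by: $\psi$ is not $h$-regular on $r(\theta')\U$.
\end{theorem}

\begin{proof}
Take $F=C^0$, and let $K_n$ be the set of $f\in C^0$ with $f(0)=0$ and
$|f(x)-f(y)|\leq n\,h(2|x-y|)$ for distinct $x,y\in\U$. These functions
are equicontinuous on $\U$ and have mean zero there. So $K_n$ is compact,
by Ascoli's theorem and the maximum principle. As $r(\theta')\leq2$, an
$h$-regular $\psi$ would give an $f$ in some $K_n$.
\end{proof}

\part{Boundaries of prescribed regularity}

Let $C^\omega=\bigcup_{\rho>1}\OO_\rho$. The most general statement of
\cite{BC1} requires no further construction.

\begin{theorem}[Buff, Ch\'eritat]\label{thm_F}
Let $F$ be a Fr\'echet space with $C^\omega\subset F\subset C^0$, the
second inclusion being continuous. Let $K_1,K_2,\dots$ be compact subsets
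of $F$. Theorem~\ref{thm_main} remains true when {\rm(7)} is replaced
by: $z\mapsto\psi(r(\theta')z)$ lies in $F\setminus\bigcup K_n$.
\end{theorem}

\begin{proof}
For $\rho>1$, the inclusion $\OO_\rho\subset F$ is a linear map between
Fr\'echet spaces. Its graph is closed, because both spaces inject
continuously into $C^0$. As noted in \cite{BC1}, the closed graph theorem
then makes it continuous. So \eqref{eq_F} holds and the proposition
applies.
\end{proof}

\noindent\textsl{Examples:}
\medskip

We recall two applications from \cite{BC1}. Let $C^k$ be the space of
functions in $C^0$ whose restriction to $\U$ is of class $C^k$.
\begin{itemize}
\item With $F=C^\infty$ and all $K_n$ empty, $\psi$ is smooth on the
circle $r(\theta')\U$.
\item With $F=C^k$ for an integer $k\geq0$, and $K_n$ the closure in $F$
of the ball of radius $n$ of $C^{k+1}$, the map $\psi$ is $C^k$ but not
$C^{k+1}$ on that circle.
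\end{itemize}

\end{document}
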